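\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title[The inverse problem for quadratic orthogonal pairs]{The inverse problem for quadratic orthogonal pairs and its applications to Somos recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang and Liu [arXiv:2603.11670] wrote bilateral Somos-4 sequences as Hankel determinants of one quadratic orthogonal pair, and Somos-5 sequences by means of two pairs. We characterize all pairs, of any genus, whose Hankel determinants form a given theta function sequence with Zariski dense orbit. In genus at least two, such a hyperelliptic pair is determined by its determinants up to $X\mapsto\pm X+c$. In contrast, up to translation of $X$, a very general Somos-4 sequence comes from exactly 70 pairs and a very general Somos-5 sequence from exactly 36. We solve the bilateral Somos-5 initial value problem by a single explicit pair of genus three, and show that this genus cannot be lowered in general. We also prove that the Somos-6 sequence is not the Hankel transform of any quadratic series.
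\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Somos-4 and Somos-5 recurrences
\begin{align}
\tau_{n+2}\tau_{n-2}&=\alpha\tau_{n+1}\tau_{n-1}+\beta\tau_n^2,\label{S4}\\
\tau_{n+3}\tau_{n-2}&=\alpha\tau_{n+2}\tau_{n-1}+\beta\tau_{n+1}\tau_n\label{S5}
\end{align}
are among the simplest discrete integrable systems. Their general solutions are given by the Weierstrass sigma function \cite{H05,H07}. At order six, the sigma function of a curve of genus two takes its place \cite{H10,FH}.

These recurrences also have Hankel determinant solutions. Xin \cite{Xin} proved Somos' conjecture that the original Somos-4 sequence is the Hankel transform of a quadratic series, and Chang, Hu and Xin \cite{CHX} allowed arbitrary coefficients. Building on van der Poorten's continued fractions \cite{vdP}, Hone \cite{H21} extended the construction to hyperelliptic curves of any genus. Chang and Liu \cite{CL} then showed that the two halves of the bilateral sequence match exactly when the two generating functions form a \emph{quadratic orthogonal pair}. They solved the initial value problem for \eqref{S4} in this way, and found exactly two pairs of genus one for each solution.

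For \eqref{S5}, the formulae known to us treat even and odd indices separately. Two generating functions are used in \cite{CHX} and two pairs in \cite{CL}, while Hone, Roberts and Vanhaecke \cite{HRV} interleave the ordinary and the shifted Hankel determinants of one series.

All of these works compute the determinants of a chosen function. This paper is motivated by the opposite question: \emph{which quadratic series have prescribed Hankel determinants?} For Somos-4 it is the quadratic case of a problem recorded by Liu, Wang and Zhang \cite{LWZ}, for which \cite{WZ,LWZ} give sufficient conditions. Some changes of the series, such as the binomial transform, are known to preserve the determinants \cite{Lay}. We need to find all the others, with no bound on the genus and no smoothness assumption on the unknown curve.

More precisely, for a theta function sequence with Zariski dense orbit, Theorem \ref{main} reduces the question to two conditions along the theta divisor. We draw the following consequences.
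\begin{enumerate}[(a)]
\item On a smooth curve of genus at least two, a pair with dense orbit is determined by its Hankel determinants up to $X\mapsto\pm X+c$ (Theorem \ref{unique}).
\item In genus one, the pairs correspond to periodic sign patterns satisfying explicit linear equations (Theorem \ref{elliptic}). Up to translation of $X$, there are exactly 70 for a very general Somos-4 sequence, including the two of \cite{CL}, and exactly 36 for a very general Somos-5 sequence (Theorem \ref{count}).
\item The initial value problem for the bilateral Somos-5 recurrence is solved by \emph{one} explicit pair of genus three (Theorem \ref{ivp}). In general no smaller genus is possible (Theorem \ref{count}).
\item No quadratic series has the Somos-6 sequence as its Hankel transform (Theorem \ref{somos6}).
\end{enumerate}
The sufficiency part of Theorem \ref{main} follows a known principle: elliptic operators with only apparent singularities are finite-gap. See \cite{GW} for differential operators and \cite{KZ,Zab} for difference analogues of the Lam\'e operator. For the necessity part we have to prove that the unknown coefficients are abelian functions in the first place.

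Section \ref{sec2} collects facts on J-fractions and pairs. Section \ref{sec3} solves the inverse problem, and Section \ref{sec4} contains the applications to Somos recurrences. A polynomial identity is verified in Appendix \ref{app}.

\section{On J-fractions and quadratic orthogonal pairs}\label{sec2}

\subsection{J-fractions and Hankel determinants}
Let $K\supseteq\C$ be a field. For $G=\sum_{j\ge0}s_jX^{-j-1}$ put $H_n(G)=\det(s_{i+j})_{0\le i,j<n}$ and $H_0=1$. We use the following classical facts \cite{Wall}. All $H_n$ are nonzero if and only if $G$ has an infinite J-fraction
\begin{equation}\label{J}
G=\cfrac{s_0}{X-v_0-\cfrac{d_1}{X-v_1-\cfrac{d_2}{X-v_2-\cdots}}},\qquad s_0,d_n\ne0,
\end{equation}
and then $H_n=s_0^nd_1^{n-1}\cdots d_{n-1}$. The monic denominators $\pi_n$ of the convergents satisfy $\pi_{n+1}=(X-v_n)\pi_n-d_n\pi_{n-1}$. Up to sign, the coefficients of $H_n\pi_n$ are the maximal minors of $(s_{i+j})_{0\le i<n,\,0\le j\le n}$. The coefficient of $X^{n-1}$ in $\pi_n$ is $-(v_0+\dots+v_{n-1})$. Thus the Hankel determinants prescribe the $d_n$ and leave the $v_n$ free.

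Given bilateral sequences $d_n\neq0$ and $v_n$, define $a_n,b_n\in X+K[[X^{-1}]]$ by
\begin{equation}\label{ab}
a_n=X-v_n-\frac{d_{n+1}}{a_{n+1}},\qquad b_{n+1}=X-v_n-\frac{d_n}{b_n},
\end{equation}
and set
\[
\Omega_n=a_nb_n-d_n,\qquad \Gamma_n=\frac{b_n}{\Omega_n}=\frac{a_{n+1}}{\Omega_{n+1}},\qquad E_n=1+\frac{2d_n}{\Omega_n}.
\]
Then $\Gamma_n^{-1}=a_n+b_{n+1}-(X-v_n)$ and $E_n=2a_n\Gamma_n-1=2b_n\Gamma_{n-1}-1$. It follows that
\begin{equation}\label{green}
E_n+E_{n+1}=2(X-v_n)\Gamma_n,\qquad E_n^2-4d_n\Gamma_n\Gamma_{n-1}=1.
\end{equation}
Subtracting two consecutive cases of the second identity gives
\begin{equation}\label{green2}
(X-v_n)(E_{n+1}-E_n)=2(d_{n+1}\Gamma_{n+1}-d_n\Gamma_{n-1}).
\end{equation}

Write $\Gamma_n=\sum_{k\ge0}W_k(n)X^{-k-1}$. Then $W_k(n)$ is a polynomial in the $v_m,d_m$ with $|m-n|\le k$. It is homogeneous of weight $k$ if $v_m$ has weight 1 and $d_m$ has weight 2, and it reduces to $v_n^k$ when all $d_m$ vanish.

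\subsection{Quadratic orthogonal pairs}
We say that $(d_n,v_n)_{n\in\Z}$ is a \emph{pair} if there are $D\in\C[X]$ and monic polynomials $P_n,Q_n$ of degrees $g+1,g$ such that
\begin{equation}\label{PQ}
P_n+P_{n+1}=2(X-v_n)Q_n,\qquad P_n^2-4d_nQ_nQ_{n-1}=D.
\end{equation}
The least such $g$ is the \emph{genus} of the pair. Multiple roots of $D$ are allowed.

Let $Y=\sqrt D=X^{g+1}+\cdots$. The series $(P_n+Y)/2Q_n$ and $(P_n+Y)/2Q_{n-1}$ satisfy \eqref{ab}, so
\begin{equation}\label{aPQ}
a_n=\frac{P_n+Y}{2Q_n},\qquad b_n=\frac{P_n+Y}{2Q_{n-1}},\qquad Q_n=Y\Gamma_n,\qquad P_n=YE_n.
\end{equation}
Choose $\tau_0=1$ and $\tau_1\ne0$, and define $\tau_n$ by $d_n=\tau_{n+1}\tau_{n-1}/\tau_n^2$. The series
\begin{equation}\label{GG}
G=\frac{\tau_1}{a_0}=\frac{P_0-Y}{2\tau_{-1}Q_{-1}},\qquad
\tilde G=\frac{\tau_{-1}}{b_0}=\frac{P_0-Y}{2\tau_1Q_0}
\end{equation}
satisfy $\tilde GG^*=1$, where $*$ is the conjugation $Y\mapsto-Y$, and
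\begin{equation}\label{tau}
\tau_n=H_n(G),\qquad \tau_{-n}=H_n(\tilde G),\qquad n\ge0.
\end{equation}
This is the quadratic orthogonal pair of \cite{CL}, written with monic $Q_n$ and the opposite sign of $v_n$. Since $b_n=d_n/a_n^*$, a pair is determined by its terms with large $n$.

The next lemma is the usual reduction theory of quadratic irrationals.

\begin{lemma}\label{tail}
If the series \eqref{J} is quadratic over $\C(X)$, then \eqref{PQ} holds for all large $n$, with suitable $D,P_n,Q_n$.
\end{lemma}
\begin{proof}
The tails $F_n=d_n/a_n$ and their conjugates satisfy $F_{n+1}=X-v_n-d_n/F_n$. Hence
\[
F_{n+1}-F_{n+1}^*=d_n(F_n-F_n^*)/(F_nF_n^*).
\]
If all $F_n^*$ had negative degree, then $\deg(F_n-F_n^*)$ would be negative and strictly increasing, which is impossible. So some $F_n^*$ has degree $\ge0$, and all later ones are $X+O(1)$.

For a later index $n$, the series $F_n,F_n^*$ are therefore the roots of a polynomial $Q_{n-1}F^2-P_nF+d_nQ_n$ with $Q_{n-1},P_n,Q_n$ monic of degrees $g,g+1,g$. Substituting $F=d_n/(X-v_n-F')$ gives a polynomial of the same form and discriminant for $F_{n+1}$. Its first two coefficients are $Q_n$ and $P_n-2(X-v_n)Q_n$.
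\end{proof}

\begin{lemma}\label{finite}
Let $K=\C$. If the coefficients of $\Gamma_n$ and $E_n$, viewed as sequences in $n\in\Z$, lie in a finite-dimensional space $\mathcal W$, then $(d_n,v_n)$ is a pair.
\end{lemma}
\begin{proof}
Consider the linear system formed by the first equation of \eqref{green} and by \eqref{green2}. In a basis of $\mathcal W$ it has finitely many unknowns and coefficients in $\C[X]$. It has a nonzero solution over $\C((X^{-1}))$, hence a nonzero polynomial solution $(Q_n,P_n)$.

Let $(\Gamma'_n,E'_n)$ be any solution with $\deg\Gamma'_n\le k$ for all $n$. By \eqref{green2}, $E'_{n+1}-E'_n=O(X^{k-1})$. So both $E'_n$ and $E'_{n+1}$ equal $X\Gamma'_n+O(X^k)$, and the coefficient of $X^k$ in $\Gamma'_n$ does not depend on $n$. Consequently a solution of bounded degree with $\Gamma_0'=0$ vanishes.

It follows that $(Q_n,P_n)=Y\cdot(\Gamma_n,E_n)$ for a series $Y$, which we may take monic. Now \eqref{green} gives \eqref{PQ} with $D=Y^2$.
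\end{proof}

\section{Quadratic orthogonal pairs with prescribed Hankel determinants}\label{sec3}

\subsection{Poles of the J-fraction coefficients}
Let $\nu$ be a discrete valuation of $K$, trivial on $\C$, with ring $\OO$. A series is \emph{integral} if its coefficients lie in $\OO$. Monic integral series form a group under multiplication.

Call $(d_n)$ \emph{regular} if all $d_n$ are units. Call it \emph{singular at $0$} if $\nu(d_0)=-2$, $\nu(d_{\pm1})=1$ and all other $d_n$ are units.

\begin{lemma}\label{local}
Let $(d_n,v_n)$ be a pair over $K$. If $(d_n)$ is regular, then all $v_n$ lie in $\OO$. If it is singular at $0$, then
\begin{equation}\label{conf}
v_n\in\OO\quad(n\ne-1,0),\qquad v_{-1}+v_0\in\OO,\qquad v_{-1}v_0-d_0\in\OO.
\end{equation}
\end{lemma}
Note that \eqref{conf} forces $\nu(v_{-1})=\nu(v_0)=-1$.
\begin{proof}
Put $p_n=\max(0,-\nu(v_n))$. By \eqref{aPQ}, the $j$th coefficients of $1/a_0$ and $1/b_0$ have valuation at least $-C(j+1)$ for some $C$. Their $k\times k$ Hankel minors thus have valuation at least $-O(k^2)$, while $\nu(H_k)=O(k)$ by the hypothesis on $d_n$. The formula for $\pi_k$ gives
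\begin{equation}\label{growth}
p_n=O(1+n^2),\qquad n\in\Z.
\end{equation}

Write $Y=X^{g+1}+c_1X^g+\cdots$, with $c_j\in\C$. Since $Y\Gamma_n$ is a polynomial, its coefficient of $X^{-1}$ vanishes:
\[
W_{g+1}(n)+c_1W_g(n)+\dots+c_{g+1}W_0(n)=0.
\]
This expresses $v_n^{g+1}$ as a polynomial in the $v_m,d_m$ with $|m-n|\le g+1$, of degree at most $g$ in the $v_m$. If these $d_m$ lie in $\OO$, then
\[
p_n\le\frac g{g+1}\max_{|m-n|\le g+1}p_m .
\]
In the regular case we can iterate this indefinitely, and \eqref{growth} gives $p_n=0$. In the singular case, for $n<0$, we can iterate it $\lfloor|n|/(g+1)\rfloor-1$ times. So $p_n\to0$ as $n\to-\infty$, and $p_n=0$ for $n\ll0$ because $\nu$ is discrete.

Fix $N\ll0$. The polynomial $Q_N=Y\Gamma_N$ depends only on $Y$ and $W_0(N),\dots,W_g(N)$, so it is integral. So are $b_N$ and $P_N=Y+2d_NQ_N/b_N$. By \eqref{aPQ}, $1/a_N$ is integral. Its Hankel determinant of order $n-N$ has valuation $\sum_{m<n}(n-m)\nu(d_m)$, which is $1$ for $n=0$ and $0$ otherwise.

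Denote by $\pi_n$ the denominator of degree $n-N$ of $1/a_N$. It is integral for $n\ne0$, which gives $v_n\in\OO$ for $n\neq-1,0$. Finally,
\[
\pi_1=\big((X-v_0)(X-v_{-1})-d_0\big)\pi_{-1}-d_{-1}(X-v_0)\pi_{-2}.
\]
The Euclidean quotient of $\pi_1$ by $\pi_{-1}$ is therefore $(X-v_0)(X-v_{-1})-d_0-d_{-1}$. It is integral, and \eqref{conf} follows.
\end{proof}

\begin{lemma}\label{converse}
Let $(d_n)$ be singular at $0$, and let $(v_n)$ be any sequence satisfying \eqref{conf}. Then $\Gamma_n$ and $E_n$ are integral for $n\ne-1,0$. For $n=-1,0$, their coefficients have valuation at least $-2$.
\end{lemma}
\begin{proof}
The series $a_n$ for $n\ge1$ and $b_n$ for $n\le-1$ are integral. Since $v_0d_{-1}$ and $v_{-1}d_1$ lie in $\OO$, the monic series
\[
\Omega_0=\Big(X-v_0-\frac{d_1}{a_1}\Big)\Big(X-v_{-1}-\frac{d_{-1}}{b_{-1}}\Big)-d_0
\]
is integral by \eqref{conf}. So is $a_{-1}a_0=\Omega_0+d_{-1}a_0/b_{-1}$, and hence so is $d_{-1}/a_{-1}=d_{-1}a_0/(a_{-1}a_0)$. By \eqref{ab}, $a_n$ is integral for $n\le-2$. Symmetrically, $b_n$ is integral for $n\ge2$.

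Thus $\Omega_n$, $\Gamma_n$, $\Gamma_{n-1}$ and $E_n$ are integral for $|n|\ge2$. So are $E_1=2a_1\Gamma_1-1$ and $E_{-1}=2b_{-1}\Gamma_{-2}-1$. The remaining series are $\Gamma_0=b_0/\Omega_0$, $\Gamma_{-1}=a_0/\Omega_0$ and $E_0=1+2d_0/\Omega_0$, and they satisfy the stated bound.
\end{proof}

\subsection{Theta function sequences}
Let $A=\C^r/\Lambda$ be a principally polarized abelian variety with irreducible theta divisor $\Theta=\{\theta=0\}$. Let $\eta\in\C^r$ be a vector whose multiples are Zariski dense in $A$. The translates $\Theta+n\eta$ are then pairwise distinct. Suppose that no point $z_n=z_0+n\eta$ lies on $\Theta$, and put
\begin{equation}\label{dn}
d_n=\lambda_nd(z_n),\qquad d(z)=\frac{\theta(z+\eta)\theta(z-\eta)}{\theta(z)^2},\qquad \lambda_{n+2}=\lambda_n\in\C^*.
\end{equation}
These are the ratios $\tau_{n+1}\tau_{n-1}/\tau_n^2$ for $\tau_n=A_nB^nC^{n^2}\theta(z_n)$, where $A_n$ has period two.

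A family $(V_n)_{n\in\Z}$ of meromorphic functions on $\C^r$ is called \emph{admissible} if:
\begin{enumerate}[(A1)]
\item it is periodic in $n$, and periodic in $z$ under a subgroup $\Lambda'\subseteq\Lambda$ of finite index;
\item $V_n$ has no poles outside $\theta(z)\theta(z+\eta)=0$;
\item the functions
\[
V_{n-1}(z-\eta)+V_n(z),\qquad V_{n-1}(z-\eta)V_n(z)-\lambda_nd(z)
\]
have no pole along any component of $\theta(z)=0$.
\end{enumerate}
By (A3), the poles in (A2) are simple and do occur.

\begin{theorem}\label{main}
Let $d_n$ be given by \eqref{dn}.
\begin{enumerate}[(i)]
\item The sequence $(d_n,v_n)_{n\in\Z}$ is a pair if and only if $v_n=V_n(z_n)$ for all $n$, with $(V_n)$ admissible.
\item A series \eqref{J} having these $d_n$ for all large $n$ is quadratic if and only if $v_n=V_n(z_n)$ for all large $n$, with $(V_n)$ admissible.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $(V_n)$ be admissible. Form $\Gamma_n,E_n$ from the functions $\lambda_md(z+(m-n)\eta)$ and $V_m(z+(m-n)\eta)$, and apply Lemma \ref{converse} along each prime divisor of $\C^r/\Lambda'$ where these functions have a pole. It shows that every coefficient of $\Gamma_n,E_n$ has at most double poles along $\theta(z)\theta(z+\eta)=0$, and no others. Such functions form a finite-dimensional space, and the dependence on $n$ has a fixed period. Evaluating at $z=z_n$, we see that Lemma \ref{finite} applies. This proves the ``if'' part of (i). It also proves that of (ii), because a series is related to its tails by M\"obius transformations over $\C(X)$.

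A pair is determined by its terms with large $n$, so it remains to prove the ``only if'' part of (ii).

\emph{Step 1: a generic solution.} Take $D$ and $g$ from Lemma \ref{tail}. Let $M$ be the variety of quadruples $(P,Q,Q',d)$ with $P,Q,Q'$ monic of degrees $g+1,g,g$, with $d\ne0$, and with $P^2-4dQQ'=D$. Define the regular function $v$ on $M$ by $Y/Q=X-v+O(X^{-1})$. Equations \eqref{PQ} define the step $n\mapsto n+1$ as an isomorphism between two open subsets of $M$. Combined with translation by $\eta$ and change of parity, it gives a map $\varphi$ on $A\times\Z/2\times M$. For large $n$, this map is a local isomorphism at
\[
\xi_n=\big(z_n,\ n\bmod2,\ (P_n,Q_n,Q_{n-1},d_n)\big),
\]
and it sends $\xi_n$ to $\xi_{n+1}$.

The Zariski closures of the sets $\{\xi_n:n\ge N\}$ stabilize to a variety $Z$. The map $\varphi$ permutes its irreducible components birationally and cyclically. Let $m$ be their number. Let $Z_0$ be one of them, and shift the index so that $\xi_0$ lies on $Z_0$ and on no other component. Multiples of $m\eta$ are dense in $A$, so $Z_0$ dominates $A$.

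Put $K=\C(Z_0)\supseteq\C(A)$. The iterates of the generic point of $Z_0$ form a pair $(\mathbf d_n,\mathbf v_n)_{n\in\Z}$ over $K$, and $\mathbf d_n=\lambda_nd(z+n\eta)$ by density. The map $\varphi^m$ induces an automorphism $\psi$ of $K$. It extends translation by $m\eta$, and $\psi(\mathbf v_n)=\mathbf v_{n+m}$.

\emph{Step 2: $K$ is finite over $\C(A)$.} Suppose some $\mathbf v_n$ were transcendental over $\C(A)$. Since $K$ is finitely generated, it would have a discrete valuation trivial on $\C(A)$ with $\nu(\mathbf v_n)<0$. This contradicts the regular case of Lemma \ref{local}. By \eqref{aPQ}, the coordinates on $M$ are polynomials in the $\mathbf v_n$ and $\mathbf d_n$, so $K/\C(A)$ is finite.

\emph{Step 3: the extension is unramified.} The prime divisors of $A$ that ramify in $K$ form a finite set. Because of $\psi$, this set is invariant under translation by $m\eta$. By density it is empty. By purity of the branch locus, the normalization of $A$ in $K$ is an \'etale cover, so it equals $A'=\C^r/\Lambda'$ with $\Lambda'\subseteq\Lambda$ of finite index. The automorphism $\psi$ lifts a translation, so it is translation by $m\eta+\mu$ for some $\mu\in\Lambda$.

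\emph{Step 4: the functions $V_n$.} After shifting the index again, we may assume that $\xi_0$ lies in an open set on which $Z_0$ and $A'$ are isomorphic. After translating the coordinate of $A'$ by an element of $\Lambda$, we may assume that $\xi_0$ corresponds to $z_0$.

Put $V_n(z)=\mathbf v_n(z-n\eta)$. For $n\ge0$, the function $\mathbf v_n$ is regular at $\xi_0$ with value $v_n$, so $v_n=V_n(z_n)$. Moreover $V_{n+m}(z)=V_n(z+\mu)$, which gives (A1). Along a prime divisor of $A'$, the sequence $(\mathbf d_n)$ is singular at $n$ if the divisor lies over $\Theta-n\eta$, and it is regular if there is no such $n$. Lemma \ref{local} now gives (A2) and (A3).
\end{proof}

\subsection{Genus at least two}
Consider a complex pair whose polynomial $D$ is squarefree of degree $2g+2$. Let $A$ be the Jacobian of $Y^2=D$. The theta function formulae for finite-gap Jacobi operators \cite[Chapter 1]{GHMT} state that
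\begin{equation}\label{toda}
d_n=\lambda d(z_n),\qquad v_n=V(z_n),\qquad V(z)=c_0+\partial\log\frac{\theta(z+\eta)}{\theta(z)}.
\end{equation}
Here $\eta$ represents the difference of the two points at infinity, and $\partial$ is a constant vector field.

\begin{theorem}\label{unique}
Suppose that $g\ge2$ and that the multiples of $\eta$ are Zariski dense in $A$. This holds, for instance, if $A$ is simple and $\eta$ has infinite order. If a quadratic series has J-fraction coefficients $(d_n,v_n')$ for all large $n$, then $v'_n=\varepsilon v_n+c$ for all large $n$, with constants $\varepsilon=\pm1$ and $c$. In particular, the pair is determined by its Hankel determinants up to $X\mapsto\pm X+c$.
\end{theorem}
\begin{proof}
By Theorem \ref{main} and density, the constant family $V$ is admissible. Also $v'_n=V_n'(z_n)$ for an admissible family $(V'_n)$. Let $\Theta'$ be the preimage of $\Theta$ in $\C^g/\Lambda'$. It is ample, hence connected. It is \'etale over the normal variety $\Theta$ \cite{Kempf}, hence irreducible.

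By (A3), both $V^2+\lambda d$ and $(V_n')^2+\lambda d$ have at most simple poles along $\Theta'$. So $V'_n-\varepsilon_nV$ is regular along $\Theta'$ for some sign $\varepsilon_n$. By the first condition in (A3), $V_n'-\varepsilon_{n+1}V$ is regular along $\Theta'-\eta$.

Average $V'_n-\varepsilon_nV$ over $\Lambda/\Lambda'$. The result is a function on $A$ whose only possible pole is a simple one along $\Theta-\eta$. It is constant, because the polarization is principal. Its polar part is that of $(\varepsilon_{n+1}-\varepsilon_n)V$, so $\varepsilon_{n+1}=\varepsilon_n=\varepsilon$.

Thus $V'_n-\varepsilon V$ has no poles, and it is a constant $c_n$. The second condition in (A3) says that $c_nV(z-\eta)+c_{n-1}V(z)$ is regular along $\Theta'$. Hence $c_n=c_{n-1}$.
\end{proof}

Theorem \ref{main} also gives an obstruction to existence. A bar denotes the hyperelliptic involution.

\begin{coro}\label{obst}
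In \eqref{dn}, let $A$ be the Jacobian of a curve $\mathcal C$ of genus two. If a quadratic series has these $d_n$ for all large $n$, then $\eta=[p-\bar p]$ for some $p\in\mathcal C$.
\end{coro}
\begin{proof}
By (A3), the identity
\[
(\theta V_n)^2=-\lambda_n\theta(z+\eta)\theta(z-\eta)
\]
holds on the curve $\theta=0$ in $\C^2$, which is an unramified cover of $\Theta\cong\mathcal C$. So $\Theta+\eta$ and $\Theta-\eta$ together cut out on $\Theta$ a divisor with even multiplicities.

Write $\eta=[p+q]-K_{\mathcal C}$. By Riemann--Roch, this divisor is $p+q+\bar p+\bar q$. Hence $p=q$, or $q=\bar p$, or both points are Weierstrass points. In the last two cases $2\eta=0$ in $A$, contrary to density. Therefore $\eta=[2p]-K_{\mathcal C}=[p-\bar p]$.
\end{proof}

\subsection{Genus one}
Now let $r=1$, so that $\eta$ is any point of infinite order. We take $\theta=\sigma$ and move a constant into $\lambda_n$, so that
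\begin{equation}\label{dell}
d_n=\lambda_n\big(\wp(\eta)-\wp(z_n)\big).
\end{equation}

Let $\chi\ne1$ be a character of $\Lambda$ of finite order. By Riemann--Roch, there is a unique meromorphic function $\Phi_\chi$, with poles only on $\Lambda$, such that
\[
\Phi_\chi(z+\mu)=\chi(\mu)\Phi_\chi(z),\qquad \Phi_\chi(z)=z^{-1}+k_\chi+O(z).
\]
Put $\Phi_1=\zeta$, the Weierstrass zeta function. For a periodic function $\rho=\sum_\chi\hat\rho(\chi)\chi$ on $\Lambda$, set $\Phi[\rho]=\sum_\chi\hat\rho(\chi)\Phi_\chi$. Its residue at $\mu\in\Lambda$ is $\rho(\mu)$.

\begin{theorem}\label{elliptic}
The pairs with coefficients \eqref{dell} are exactly those given by
\begin{equation}\label{vell}
v_n=c+\Phi[\rho_{n+1}](z_{n+1})-\Phi[\rho_n](z_n),
\end{equation}
where $c\in\C$ and $\rho_n(\mu)$ is a function on $\Z\times\Lambda$, invariant under a subgroup of finite index, such that
\begin{enumerate}[(i)]
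\item $\rho_n(\mu)^2=\lambda_n$;
\item $\hat\rho_n(1)$ does not depend on $n$;
\item $\Phi_\chi(\eta)\hat\rho_{n+1}(\chi)-2k_\chi\hat\rho_n(\chi)+\Phi_\chi(-\eta)\hat\rho_{n-1}(\chi)=0$ for all $\chi\ne1$.
\end{enumerate}
Distinct $(c,\rho)$ give distinct pairs.
\end{theorem}
\begin{proof}
We determine the admissible families. Let $-\rho_n(\mu)$ be the residue of $V_n$ at $\mu$. The first condition in (A3) says that its residue at $\mu-\eta$ is $\rho_{n+1}(\mu)$. The residue theorem on $\C/\Lambda'$ gives (ii), and comparison of poles gives
\[
V_n(z)=c_n+\Phi[\rho_{n+1}](z+\eta)-\Phi[\rho_n](z).
\]
Conversely, if (ii) holds and $c_n$ is periodic, these functions satisfy (A1), (A2) and the first condition in (A3).

At $z=\mu+t$, write
\[
V_{n-1}(z-\eta)=\frac{\rho_n(\mu)}t+x+O(t),\qquad V_n(z)=-\frac{\rho_n(\mu)}t+y+O(t).
\]
Their product minus $\lambda_n(\wp(\eta)-\wp(z))$ is
\[
\frac{\lambda_n-\rho_n(\mu)^2}{t^2}+\frac{\rho_n(\mu)(y-x)}t+O(1).
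\]
So the second condition in (A3) is equivalent to (i) together with $x=y$. The contributions of $\zeta$ to $y-x$ cancel by (ii), leaving
\[
y-x=c_n-c_{n-1}+\sum_{\chi\ne1}\chi(\mu)\big(\Phi_\chi(\eta)\hat\rho_{n+1}(\chi)-2k_\chi\hat\rho_n(\chi)+\Phi_\chi(-\eta)\hat\rho_{n-1}(\chi)\big).
\]
This vanishes for all $n$ and $\mu$ if and only if $c_n$ is constant and (iii) holds. Now apply Theorem \ref{main}. By density, the values $v_n$ determine the functions $V_n$, and hence $c$ and $\rho$.
\end{proof}

\section{Applications to Somos-4, Somos-5 and Somos-6}\label{sec4}

\subsection{Initial value problem for Somos-5}
Taking for $\rho_n$ a multiple of a fixed character of order two in \eqref{vell} suggests the substitution
\begin{equation}\label{miura}
d_n=B_n-w_n^2,\qquad v_n=w_{n+1}-w_n,\qquad B_{n+2}=B_n.
\end{equation}
We let $w_n$ evolve by the McMillan map \cite{McM} with an alternating coefficient,
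\begin{equation}\label{mcm}
d_n(w_{n+1}+w_{n-1})=\kappa w_n .
\end{equation}
This subsection is purely algebraic and does not use Section \ref{sec3}.

The quantity $I=d_nd_{n+1}+\kappa w_nw_{n+1}$ is conserved, since its increment is $(w_{n+1}-w_{n-1})\big(\kappa w_n-d_n(w_{n+1}+w_{n-1})\big)$. Hence $w_{n\pm1}$ are the two roots $t$ of $d_n(B_{n+1}-t^2)+\kappa w_nt=I$, and
\begin{equation}\label{prod}
d_nw_{n+1}w_{n-1}=I-d_nB_{n+1}.
\end{equation}
Put $\Sigma=B_0+B_1$, $T=X^2-\Sigma-\kappa$ and $U_n=X^2+B_n-B_{n+1}$, and define
\begin{equation}\label{explicit}
\begin{aligned}
Q_n&=XT-w_nU_{n+1}+w_{n+1}U_n-2w_nw_{n+1}X,\\
P_n&=TU_n-2w_n^2U_{n+1}+2d_n(w_{n+1}-w_{n-1})X,\\
D&=\big(X^4-2\Sigma X^2+(B_0-B_1)^2\big)\big(T^2+4I-4B_0B_1\big).
\end{aligned}
\end{equation}

\begin{lemma}\label{mcmlemma}
If \eqref{miura} and \eqref{mcm} hold with all $d_n\ne0$, then the polynomials \eqref{explicit} satisfy \eqref{PQ} with $g=3$. The sequence \eqref{tau} satisfies \eqref{S5} with
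\[
\alpha=\kappa^2B_0B_1-I^2,\qquad \beta=\kappa^4B_0B_1-\alpha J,\qquad J=2I+\kappa^2.
\]
\end{lemma}
\begin{proof}
The first claim is verified in Appendix \ref{app}. Put $\alpha_n=\kappa^2B_{n+1}$ and $h_n=d_{n-1}d_n=I-\kappa w_{n-1}w_n$. From \eqref{mcm} and \eqref{prod},
\begin{equation}\label{hh}
h_nh_{n+1}=\alpha_nd_n-\alpha,\qquad h_n+h_{n+1}=J-\frac{\alpha_{n+1}}{d_n}.
\end{equation}
Using these identities at $n$ and $n-1$, we obtain
\[
h_{n-1}h_nh_{n+1}=\frac{\alpha_nh_{n-1}h_n}{d_{n-1}}-\alpha h_{n-1}
=\alpha_0\alpha_1-\alpha\Big(\frac{\alpha_n}{d_{n-1}}+h_{n-1}\Big)=\alpha h_n+\beta .
\]
Since $h_n=\tau_{n+1}\tau_{n-2}/(\tau_n\tau_{n-1})$, this is \eqref{S5}.
\end{proof}

Now prescribe $(\alpha,\beta)\ne(0,0)$ and nonzero initial values $\tau_{-2},\dots,\tau_2$, scaled so that $\tau_0=1$. They determine $d_{-1},d_0,d_1$ and $h_0,h_1$. Set
\[
\alpha_0=\frac{h_0h_1+\alpha}{d_0},\qquad \alpha_1=\frac{\alpha(h_0+h_1)+\beta}{d_{-1}d_0d_1},\qquad J=h_0+h_1+\frac{\alpha_1}{d_0},
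\]
so that $\alpha_0\alpha_1=\beta+\alpha J$. Choose $I$ and $\kappa\ne0$ with
\begin{equation}\label{cubic}
(I^2+\alpha)(J-2I)=\alpha_0\alpha_1,\qquad\kappa^2=J-2I.
\end{equation}
If $\alpha_0\alpha_1\neq0$, any root of the cubic will do. Otherwise $\alpha\ne0$, and one of $I=\pm\sqrt{-\alpha}$ will do. Put $B_0=\alpha_1/\kappa^2$ and $B_1=\alpha_0/\kappa^2$. Since $Jh_1=h_1^2+\alpha_0d_0+\alpha_1d_1-\alpha$, we have
\[
\kappa^2(B_0-d_0)(B_1-d_1)=I^2+\alpha-\alpha_0d_0-\alpha_1d_1+(J-2I)h_1=(I-h_1)^2 .
\]
We may therefore choose $w_0,w_1,w_{-1}$ such that
\begin{equation}\label{winit}
w_0^2=B_0-d_0,\quad w_1^2=B_1-d_1,\quad\kappa w_0w_1=I-h_1,\quad w_{-1}=\frac{\kappa w_0}{d_0}-w_1.
\end{equation}

\begin{theorem}\label{ivp}
Define $P_0,Q_0,Q_{-1}$ by \eqref{explicit}, \eqref{cubic} and \eqref{winit}. Let $G,\tilde G\in X^{-1}\C[[X^{-1}]]$ be the solutions of
\[
\tau_{-1}Q_{-1}G^2-P_0G+\tau_1Q_0=0,\qquad \tau_1Q_0\tilde G^2-P_0\tilde G+\tau_{-1}Q_{-1}=0 .
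\]
Then the bilateral sequence
\[
\tau_n=\begin{cases}H_n(G),&n\ge0,\\ H_{-n}(\tilde G),&n\le0\end{cases}
\]
has the prescribed initial values and satisfies \eqref{S5} for every $n\in\Z$. This remains true if some later terms vanish or if the curve $Y^2=D$ is singular.
\end{theorem}
\begin{proof}
By construction, the invariant $I$ and the coefficients in Lemma \ref{mcmlemma} have the prescribed values, and so do $d_0$ and $d_1$. The first identity of \eqref{hh} at $n=0$ shows that $B_1-w_{-1}^2$ is the prescribed $d_{-1}$. If the orbit of \eqref{mcm} never meets $d_n=0$, the theorem follows from Lemma \ref{mcmlemma} and \eqref{GG}--\eqref{tau}.

In general, treat $(B_0,B_1,\kappa,w_0,w_1,\tau_1)$ as free parameters with $d_0\tau_1\ne0$, and put $\tau_{-1}=d_0/\tau_1$. The coefficients of $G$ and $\tilde G$ are continuous in these parameters. No $d_n$ vanishes identically, since $w_0=w_1=0$ gives $d_n=B_n$. So the parameters for which all $d_n$ are nonzero are dense. The recurrence and the formulae for $\tau_{\pm1}$ and $\tau_{\pm2}=\tau_{\pm1}^2d_{\pm1}$ extend by continuity.
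\end{proof}

\begin{remark}
For the original Somos-5 sequence we have $\alpha_0=2$, $\alpha_1=3$ and $J=5$. We can take $I=1$, $\kappa=\sqrt3$, $w_0=0$ and $w_1=w=i/\sqrt3$. Then $G=\tilde G$ solves $QG^2-PG+Q=0$, where
\[
Q=X\big(X^2-\tfrac53-\sqrt3\big)+w\big(X^2+\tfrac13\big),\qquad
P=\big(X^2-\tfrac53-\sqrt3\big)\big(X^2+\tfrac13\big)+4wX.
\]
Its coefficients begin $1,\ w,\ \frac23,\ (\frac23+\sqrt3)w,\ \frac{13}9$, and its Hankel determinants $H_1,H_2,\dots$ are $1,1,2,3,5,11,37,\dots$. Unlike the moments in \cite{HRV}, these coefficients are not rational.
\end{remark}

\subsection{All pairs for Somos-4 and Somos-5}
By \cite{H05,H07}, a generic solution of \eqref{S4} or \eqref{S5} has ratios $d_n$ of the form \eqref{dell}. For Somos-4 we have $\lambda_0=\lambda_1$. For Somos-5 the ratio $\lambda_0/\lambda_1$ is arbitrary, because even and odd terms can be rescaled independently.

Call $\eta$ \emph{resonant} if
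\begin{equation}\label{res}
\omega\Phi_\chi(\eta)+\omega^{-1}\Phi_\chi(-\eta)=2k_\chi
\end{equation}
for some root of unity $\omega$ and some $\chi$ of order at least three. As a function of $\eta$, the left side has residue $\omega\chi(\mu)-\omega^{-1}\chi(\mu)^{-1}$ at $\mu\in\Lambda$. This cannot vanish for all $\mu$ unless $\chi^2=1$. Hence, for each lattice, only countably many $\eta$ are resonant. ``Very general'' will mean that $\eta$ is non-resonant and of infinite order, and for Somos-5 also that $\lambda_0/\lambda_1\notin\{1,4,\frac14\}$.

\begin{theorem}\label{count}
Let $d_n$ be given by \eqref{dell}, with $\eta$ of infinite order. Up to translation of $X$, the number of pairs of all genera with these $d_n$ is at least
\[
70\ \text{ if }\lambda_0=\lambda_1,\qquad 44\ \text{ if }\lambda_0/\lambda_1=4^{\pm1},\qquad 36\ \text{ otherwise}.
\]
If $\eta$ is not resonant, these numbers are exact, and in the last case the least genus of such a pair is three.
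\end{theorem}
\begin{proof}
If $\chi$ has order two, then $\Phi_\chi$ is odd and $\Phi_\chi^2=\wp-e_\chi$, where $e_\chi$ is the value of $\wp$ at a half-period. So $k_\chi=0$ and $\Phi_\chi(\eta)\ne0$. Condition (iii) of Theorem \ref{elliptic} becomes $\hat\rho_{n+1}(\chi)=\hat\rho_{n-1}(\chi)$.

If $\chi$ has higher order, a periodic solution of (iii) is a combination of sequences $\omega^n$ satisfying \eqref{res}. It therefore vanishes when $\eta$ is not resonant.

Thus every function $\rho$ on $\Z/2\times\Lambda/2\Lambda$ satisfies (iii), and for non-resonant $\eta$ conditions (ii) and (iii) allow no others. By (i), $\rho_n=\sqrt{\lambda_n}\,\epsilon_n$ with $\epsilon_0,\epsilon_1\in\{\pm1\}^4$. If $S_n$ is the sum of the entries of $\epsilon_n$, condition (ii) reads $\sqrt{\lambda_0}S_0=\sqrt{\lambda_1}S_1$. The sums $-4,-2,0,2,4$ occur $1,4,6,4,1$ times. The three counts are therefore
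\[
1+16+36+16+1=70,\qquad 4+36+4=44,\qquad 36.
\]

In the last case $S_0=S_1=0$, so $\rho_n=\ell_n\chi_n$ with $\ell_n^2=\lambda_n$ and $\chi_n$ of order two. Put $w_n=\ell_n\Phi_{\chi_n}(z_n)$ and $B_n=\lambda_n(\wp(\eta)-e_{\chi_n})$. Then $d_n=B_n-w_n^2$ and $v_n=c+w_{n+1}-w_n$.

Suppose the genus is at most two. Multiplying $P_n,Q_n$ by a power of $X$ and translating $X$, we may assume that $Y=X^3+fX+f'+uX^{-1}+\cdots$. The coefficient of $X^{-1}$ in $P_n=YE_n$ vanishes. This gives the following relation, as in \cite{H21}:
\[
\frac u{2d_n}+f+d_{n-1}+d_n+d_{n+1}+v_{n-1}^2+v_{n-1}v_n+v_n^2=0 .
\]
In terms of $w_n$, it reads
\begin{multline*}
\frac u{2d_n}+f+3c^2+B_n+2B_{n+1}+3c(w_{n+1}-w_{n-1})\\
=w_n(w_{n+1}+w_{n-1})+w_{n+1}w_{n-1}.
\end{multline*}
For each parity of $n$ this is, by density, an identity between functions of $z=z_n$. We split it according to the characters of $\Lambda$.

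If $\chi_0\ne\chi_1$, only the term $w_n(w_{n+1}+w_{n-1})$ has character $\chi_0\chi_1$. It must vanish identically, which is false because it has a pole at $z=\eta$.

If $\chi_0=\chi_1=\chi$, the terms of character $\chi$ give $c=0$. The residue at $z=\eta$ then gives
\[
u=-2\wp'(\eta)\big(\lambda_n\ell_0\ell_1\Phi_\chi(\eta)+\lambda_0\lambda_1\Phi_\chi(2\eta)\big).
\]
As $u$ does not depend on $n$, we get $\lambda_0=\lambda_1$, a contradiction.

So the genus is at least three. Since \eqref{dell} corresponds to a Somos-5 sequence, Theorem \ref{ivp} supplies a pair of genus three.
\end{proof}

\begin{remark}
The two Somos-4 pairs of \cite{CL} are those with constant $\rho$. Together with Theorem \ref{main}(ii), the theorem lists all quadratic series whose Hankel transform is a very general Somos-4 sequence. They are obtained from the 70 families by changing finitely many $v_n$. Thus the conclusion of Theorem \ref{unique} fails in genus one.

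For resonant $\eta$, Theorem \ref{elliptic} still characterizes the pairs, but we have not counted them. For $\eta$ of finite order, $d_n$ is periodic and every periodic $v_n$ gives a pair, so no finite count exists.
\end{remark}

\subsection{The Somos-6 sequence}
The original Somos-6 sequence is defined by $\tau_0=\dots=\tau_5=1$ and
\[
\tau_{n+6}\tau_n=\tau_{n+5}\tau_{n+1}+\tau_{n+4}\tau_{n+2}+\tau_{n+3}^2.
\]
We use its analytic solution from \cite{H10} and \cite[Section 6]{FH}. It has the form $\tau_n=c_0c_1^nc_2^{n^2}\sigma(z_0+n\eta)$, where $\sigma$ is the Kleinian sigma function of
\[
y^2=f(s)=4s^5-233s^4+1624s^3-422s^2+36s-1.
\]
The vector $\eta$ represents $p_1+p_2-2\infty$, with $p_j=(s_j,20is_j^2)$ and $s_{1,2}=-8\pm\sqrt{65}$.

\begin{theorem}\label{somos6}
There are no quadratic series $G$ over $\C(X)$ and integer $k$ such that $H_n(G)=\tau_{n+k}$ for all $n\ge1$.
\end{theorem}
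\begin{proof}
Since $s_1\ne s_2$, the class $\eta$ is not of the form $[p-\bar p]=[2p-2\infty]$. By Corollary \ref{obst}, it suffices to show that the Jacobian is simple and that $\eta$ has infinite order.

Use the model $y^2=-f(s)$, on which $\eta$ is defined over $\mathbb Q$. Modulo 3, the polynomial $f=s^2(s+1)(s^2+1)+2$ is squarefree. Its values at the elements
\[
0,\quad1,\quad2,\quad\pm i,\quad1\pm i,\quad2\pm2i
\]
of $\mathbb F_9$ are $2,0,2,2,1,1\pm i$, and only $1\pm i$ are non-squares in $\mathbb F_9$. So the curve has 6 points over $\mathbb F_3$ and 14 over $\mathbb F_9$. Its Frobenius polynomial is
\[
t^4+2t^3+4t^2+6t+9 .
\]
This is irreducible, because for a root $t$ the number $t+3/t=-1\pm\sqrt3$ is real quadratic while $t$ is not real.

By \cite[Theorem 6]{HZ}, a simple ordinary abelian surface over $\mathbb F_q$ with polynomial $t^4+at^3+bt^2+qat+q^2$ is absolutely simple unless $a^2\in\{0,\ q+b,\ 2b,\ 3b-3q\}$. Our surface is ordinary since $3\nmid b=4$, and $a^2=4\notin\{0,7,8,3\}$. Hence the Jacobian is simple over $\C$.

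The reduction has $1+2+4+6+9=22$ rational points, and rational torsion injects into it \cite[Appendix]{Katz}. If $\eta$ had finite order, we would have $d_{n+22}=d_n$. The symmetry $\tau_{5-n}=\tau_n$ would then give $d_{14}=d_{-9}=d_{13}$. But $\tau_{12},\dots,\tau_{15}$ are $1103,\ 5047,\ 41783,\ 281527$, so $d_{13}>1>d_{14}$.
\end{proof}

\appendix
\section{The identities for the pair of genus three}\label{app}

We check that \eqref{explicit} satisfies \eqref{PQ}. Note that $U_n+U_{n+1}=2X^2$.

The even parts of $P_n+P_{n+1}$ and $2(X-v_n)Q_n$ both equal
\[
2X^2T-2w_n^2U_{n+1}-2w_{n+1}^2U_n.
\]
By \eqref{mcm}, the odd part of $P_n+P_{n+1}$ is $2X(2d_nw_{n+1}-2d_{n+1}w_n+\kappa v_n)$, which equals
\[
2X\big((\Sigma+\kappa+2w_nw_{n+1})v_n+(B_n-B_{n+1})(w_n+w_{n+1})\big).
\]
This is also the odd part of $2(X-v_n)Q_n$.

For the second identity, abbreviate $w=w_n$, $w_\pm=w_{n\pm1}$, $d=d_n$, $U=U_n$ and $\tilde U=U_{n+1}$. Put
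\[
S=TU-2w^2\tilde U,\qquad R=U^2-4B_nX^2=X^4-2\Sigma X^2+(B_0-B_1)^2 .
\]
Then
\begin{gather*}
P_n=S+2d(w_+-w_-)X,\\
Q_n=XT-w\tilde U+w_+(U-2wX),\qquad Q_{n-1}=XT+w\tilde U-w_-(U+2wX).
\end{gather*}
Multiplying out gives
\begin{multline*}
Q_nQ_{n-1}=X^2T^2-w^2\tilde U^2+(w_+-w_-)XS\\+(w_++w_-)w(U\tilde U-2X^2T)-w_+w_-(U^2-4w^2X^2).
\end{multline*}
The terms containing $XS$ cancel in $P_n^2-4dQ_nQ_{n-1}$. Substitute
\[
d(w_++w_-)=\kappa w,\qquad d^2(w_+-w_-)^2=\kappa^2w^2-4d^2w_+w_-,\qquad d=B_n-w^2.
\]
The result is
\begin{multline*}
P_n^2-4dQ_nQ_{n-1}=R\,(T^2+4dw_+w_-)\\+4w^2\big(X^2(T+\kappa)^2-U\tilde U(T+\kappa)+B_n\tilde U^2\big).
\end{multline*}
Since $T+\kappa=U-2B_n$ and $\tilde U=2X^2-U$, the last bracket equals $R\,(U-X^2-B_n)=-B_{n+1}R$. By \eqref{prod}, the total is $R\,(T^2+4I-4B_0B_1)=D$.

\end{document}
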